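\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ex}{\mathfrak{e}}
\newcommand{\tp}{\tilde\psi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\O}{\Omega}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[An anisotropic Ginzburg--Landau equation]{Optimal rate and Oseen--Frank limit for an anisotropic Ginzburg--Landau equation}
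\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an anisotropic Ginzburg--Landau flow for the isotropic--nematic transition, with interface width $\e$, in dimensions two and three. Y.~Liu proved that it converges to mean curvature flow with $L^1$-rate $\e^{1/4}$. We show that the $L^1$-error is bounded by a multiple of the initial error plus $\e$, which is optimal. We also show that the limiting director is a weak solution of the Oseen--Frank flow in both dimensions and for every size of the anisotropy. This was known in dimension two, for small anisotropy and a special class of potentials. The main tool is a three-dimensional small-energy estimate for non-minimizing solutions, proved without a monotonicity formula. In dimension two we also derive the natural boundary condition on the interface.

\medskip
\noindent\textbf{Keywords:} modulated energy, mean curvature flow, Oseen--Frank flow, small-energy regularity, blow-up analysis.
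\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The elastic energy of a nematic liquid crystal weighs splay differently from twist and bend. This anisotropy selects the orientation of the molecules at an isotropic--nematic interface. It also removes two basic tools of the isotropic theory, the maximum principle and the monotonicity formula.

A model with these features, studied in the static case in \cite{GNSV}, is the following. Let $\O\subset\R^d$, $d\in\{2,3\}$, be a bounded $C^3$ domain and let $\mu>0$. For $u:\O\to\R^3$ put
\[
e_\e(u)=\tfrac12|\nabla u|^2+\tfrac\mu2|\div u|^2+\e^{-2}F(u),\qquad L=\Delta+\mu\nabla\div ,
\]
where $F(u)=f(|u|)$ vanishes on $\{0\}\cup\mathbb S^2$. The gradient flow of $\int_\O e_\e$ is
\begin{equation}\label{GL}
\p_tu_\e=Lu_\e-\e^{-2}DF(u_\e)\ \text{ in }\O\times(0,T),\qquad u_\e|_{\p\O}=0,\qquad u_\e|_{t=0}=u_\e^{in}.
\end{equation}

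Liu \cite{Liu} analyzed \eqref{GL} by the modulated energy method of Fischer--Laux--Simon \cite{FLS} and Laux--Liu \cite{LL}. He proved that the transition layer follows a smooth mean curvature flow with an $L^1$-error $O(\e^{1/4})$, and that the limiting director is of class $W^{1,6/5}$ and tangent to the interface. He identified the equation of the director under three further hypotheses: $d=2$, $\mu$ is small, and $f$ is exactly quadratic near its wells. For the anisotropic Landau--de Gennes model with normal anchoring, Dong--Ren--Wang \cite{DRW} justify the dynamic limit when the limit system has a smooth solution, and Lin--Wang--Zhang \cite{LWZ} treat minimizers. In our problem smoothness of the director cannot be assumed, since a tangent unit field on a sphere has singularities.

The difficulty in the bulk is the passage to the limit in $(\div u_\e)\rot u_\e$, and it is present even without an interface. Global weak solutions of the Oseen--Frank flow are known in two dimensions \cite{HX}. In three dimensions the results known to us concern the lifespan of a strong solution \cite{FHM} or measure-valued solutions \cite{Las}. The three-dimensional small-energy theorems for anisotropic energies in \cite{HKL,CL,DFWW} are for minimizers, so they do not apply to the time slices of a flow.

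We work in the setting of \cite{Liu}. The potential $f=g^2/2\in C^\infty([0,\infty))$, with $g\ge0$, vanishes exactly at $0$ and $1$, and
\begin{equation}\label{f}
\begin{gathered}
f'(0)=f'(1)=0,\quad f''(0),f''(1)>0,\quad f'>0\text{ on }(0,s_0),\quad f'<0\text{ on }(s_0,1),\\
C^{-1}s^2\le f(s)\le Cs^2\quad\text{and}\quad |f'(s)|\le Cs\quad\text{for large }s,
\end{gathered}
\end{equation}
for some $s_0\in(0,1)$. The last bound is the linear growth of the nonlinearity, which is also used in \cite[Section 2.1]{Liu}. As there, we normalize $\int_0^1g=1$.

Let $I_t=\p\O_t^+$, $0\le t\le T$, be a smooth closed mean curvature flow with $\O^+_t\Subset\O$. Let $d_I$ be the signed distance to $I_t$, positive in $\O_t^+$, and let $n=\nabla d_I$. Fix $\delta_0\in(0,1)$ such that $\{|d_I|<4\delta_0\}$ is a tubular neighborhood of $I_t$ in $\O$ for all $t$. Put $\xi=\exp\big(d_I^2/(d_I^2-\delta_0^2)\big)\,n$ where $|d_I|<\delta_0$, and $\xi=0$ elsewhere. The phase indicator, the modulated energy and the $L^1$-error are
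\[
\psi_\e=\int_0^{|u_\e|}g,\qquad E_\e(t)=\int_\O\big(\e\,e_\e(u_\e)-\xi\cdot\nabla\psi_\e\big),\qquad R_\e(t)=\int_\O|\psi_\e-\1_{\O_t^+}|.
\]
We assume that $u_\e^{in}\in W_0^{1,2}(\O)$ and that, at $t=0$,
\begin{equation}\label{data}
\e\int_\O e_\e(u_\e)\le c_1,\qquad E_\e+\int_\O|d_I|\,|\psi_\e-\1_{\O_t^+}|\le c_1\e .
\end{equation}
Up to the value of $c_1$, this is the hypothesis of \cite[Theorem 1.1]{Liu}. That theorem provides subsequences $\e_k\downarrow0$ and $\mathbb S^2$-valued maps $u_*$ with
\begin{equation}\label{limit}
u_{\e_k}\to\1_{\O_t^+}u_*\ \text{ in }C([0,T];L^2_{loc}(\O\setminus I_t)),\qquad u_*\cdot n=0\ \text{ on $I_t$ for a.e. }t.
\end{equation}

\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$ and $\mu>0$, and assume \eqref{f} and \eqref{data}. There is $C$ such that, for all small $\e$,
\begin{equation}\label{rate}
C^{-1}\e\le R_\e(t)\le C\big(R_\e(0)+\e\big)\qquad\text{for all }t\in[0,T].
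\end{equation}
Moreover $R_\e(0)\le C\e^{1/2}$, and every limit in \eqref{limit} satisfies
\[
u_*\in L^\infty(0,T;W^{1,2}(\O_t^+;\mathbb S^2)),\qquad \p_tu_*\in L^2(0,T;L^2(\O_t^+)).
\]
\end{theorem}

Let $\theta:\R\to(0,1)$ solve $\theta'=g(\theta)$. The initial data of \cite[Proposition 1.1]{Liu} satisfy $|u_\e^{in}|=\theta(d_I/\e)$ up to an exponentially small error. For these data, $R_\e(t)$ is therefore exactly of order $\e$. Under \eqref{data} alone the rate is $\e^{1/2}$, and this is also sharp. Indeed, for $d=2$ the field $(0,0,\theta((d_I-\sqrt\e)/\e))$, cut off near $\p\O$, satisfies \eqref{data} and has $R_\e(0)\ge c\sqrt\e$.

In the scalar case \cite{FLS}, the rate $\e$ comes from the bound $E_\e=O(\e^2)$. That bound fails here as soon as the director is not constant. We use instead a duality argument with the linearized mean curvature flow.

The second result identifies the motion of the director.

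\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $u_*$ be a limit in \eqref{limit}. The following holds for a.e. $t\in(0,T)$.

{\rm(a)} For every $\Psi\in C_c^\infty(\O_t^+;\R^3)$,
\begin{equation}\label{OF}
\int_{\O_t^+}(u_*\wedge\p_tu_*)\cdot\Psi+(u_*\wedge\p_ju_*)\cdot\p_j\Psi+\mu\div u_*\,(u_*\cdot\rot\Psi-\Psi\cdot\rot u_*)=0 .
\end{equation}
Moreover, $u_*(\cdot,t)\in W^{2,2}_{loc}(\O_t^+\setminus\Sigma_t)$ for a relatively closed set $\Sigma_t\subset\O_t^+$ of locally finite $\cH^{d-2}$-measure.

{\rm(b)} If $d=2$, then \eqref{OF} holds for every $\Psi\in C_c^\infty(\O;\R^3)$ with $\Psi\wedge n=0$ on $I_t$.
\end{theorem}

Part (a) is the weak form of the Oseen--Frank flow
\[
\p_tu_*=\Delta u_*+|\nabla u_*|^2u_*+\mu(\mathbb I_3-u_*\otimes u_*)\nabla\div u_* .
\]
It removes all three extra hypotheses of \cite[Theorem 1.2]{Liu}. The anchoring condition in \eqref{limit} fixes only one of the two degrees of freedom of $u_*$ on $I_t$. Part (b) is the weak form of the second condition, $(u_*\wedge\p_nu_*)\cdot n=0$. We do not prove this second condition for $d=3$.

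Theorem \ref{thm2} rests on an estimate for the elliptic system
\begin{equation}\label{ell}
Lu-\e^{-2}DF(u)=\tau .
\end{equation}
For a ball of radius $r$, define the scale-invariant quantity
\[
\Theta(B_r)=r^{2-d}\int_{B_r}e_\e(u)+r^{4-d}\int_{B_r}|\tau|^2 .
\]

\begin{theorem}\label{thm3}
Let $d\in\{2,3\}$. There are $\eta_0,C>0$, depending only on $\mu$ and $f$, with the following property. If $\e>0$, $u\in W^{2,2}(B_r;\R^3)$ solves \eqref{ell}, and $\Theta(B_r)\le\eta_0$, then
\[
\big(\osc_{B_{r/16}}u\big)^2+r^{4-d}\int_{B_{r/16}}|\nabla^2u|^2\le C\,\Theta(B_r).
\]
\end{theorem}

For $d=3$ the point is that smallness is assumed at one scale only. If it did not pass to smaller scales, the normalized energy of a sequence of solutions would concentrate on a one-dimensional set carrying a stress. We take the least possible energy per unit length over all such limits. Force balance then yields another limit whose energy per unit height is both at most $3/2$ and at least $2$ times this number.

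Blow-up of defect measures goes back to Lin \cite{Lin}, and time slices of a flow are treated as solutions of \eqref{ell} in \cite{LW,Kor}. The stress tensor also replaces monotonicity, in different ways, in \cite{DFWW,DP}.

Section \ref{s2} collects uniform bounds and two balance laws. Theorems \ref{thm1} and \ref{thm3} are proved in Sections \ref{s3} and \ref{s4}. The two parts of Theorem \ref{thm2} are proved in Sections \ref{s5} and \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Notation and conventions}
Constants $c,C>0$ may depend on $\mu$, $f$, $c_1$ and the geometry, but not on $\e$ or $t$. We usually omit the subscript $\e$, and we sum over repeated indices. For $d=2$ we set $\p_3=0$. We write $(\nabla u)_{ij}=\p_ju_i$ and
\[
q=\div u,\qquad z=d_I,\qquad \cT=\{|z|<\delta_0\},\qquad \nabla'=\nabla-n\p_n .
\]
The nearest point projection onto $I_t$ is $P$, and $\hat u=u/|u|$, with $\hat u=0$ where $u=0$. We fix $\chi\in C_c^\infty((-\delta_0,\delta_0);[0,1])$ with $\chi=1$ on $[-\delta_0/2,\delta_0/2]$. Solutions of \eqref{GL} belong to $L^2(0,T;W^{2,2})\cap W^{1,2}(0,T;L^2)$.

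By \eqref{f} we have $F\in C^2$ and
\begin{equation}\label{F}
|DF|^2\le CF,\qquad F(u)\approx\dist^2(u,\{0\}\cup\mathbb S^2)\approx\min\{\psi,|1-\psi|\},
\end{equation}
where $\approx$ denotes two-sided bounds. The function $\tilde g(s)=\operatorname{sgn}(1-s)g(s)$ is smooth on $[0,\infty)$. Put
\[
G=G(u)=\tilde g(|u|)\hat u,\qquad \tp=\int_0^{|u|}\tilde g=\psi-2(\psi-1)^+ .
\]
Then $G\in C^{1,1}_{loc}(\R^3)$, the matrix $DG$ is symmetric, $|G|^2=2F$, $DG\,G=DF$ and $\p_j\tp=G\cdot\p_ju$. In $\cT$ we set
\[
V=\nabla u-\e^{-1}G\otimes n,\qquad \ex=|V|^2+\mu q^2,\qquad S=\p_tu-\e^{-1}(\Delta z)G .
\]
Thus $|\nabla'u|+|\hat u\wedge\nabla u|\le2|V|$, and
\begin{equation}\label{alg}
e_\e=\tfrac12\ex+\e^{-1}\p_n\tp,\qquad q=\tr V+\e^{-1}G\cdot n,\qquad \rot u=\e^{-1}n\wedge G+O(|V|).
\end{equation}

\subsection{The modulated energy}
Besides \eqref{limit}, we use the following result of Liu. It holds for each fixed $\mu>0$; see \cite[Section 2.1]{Liu}.

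\begin{prop}[{\cite[Theorems 1.1 and 3.1]{Liu}}]\label{liu}
The bounds \eqref{data} hold at all $t\in[0,T]$ with $C$ in place of $c_1$. Moreover, for a bounded field $H$ equal to $-((\Delta z)\circ P)\,n$ in $\cT$, the function
\[
M_\e(t)=1+\|\p_tu+(H\cdot\nabla)u\|_{L^2(\O)}
\]
satisfies $\int_0^TM_\e^2\,dt\le C$.
\end{prop}

\begin{lemma}
For every $t$ (a.e. $t$ in \eqref{b3}),
\begin{gather}
\int_\cT\ex+\int_\O(q^2+z^2e_\e)+\int_{\{|u|>1\}}e_\e+\|u\|_{L^6}+\|\hat u\wedge\nabla u\|_{L^2}\le C,\label{b1}\\
\|G\|^2_{L^2}+\|zG\|_{L^2}+\int_\O|z|\,|\tp-\1_{\O_t^+}|\le C\e,\label{b2}\\
\|S\|_{L^2(\cT)}+\|\hat u\wedge\p_tu\|_{L^2}+\|z\p_tu\|_{L^2}\le CM_\e .\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int F\le C\e$ and $(\psi-1)^+\le CF$. After an integration by parts, replacing $\psi$ by $\tp$ therefore changes $E_\e$ by $O(\e)$. So the two functions
\[
e_\e-\e^{-1}\xi\cdot\nabla\psi,\qquad e_\e-\e^{-1}\xi\cdot\nabla\tp=\tfrac12|\nabla u-\e^{-1}G\otimes\xi|^2+\tfrac\mu2q^2+\e^{-2}(1-|\xi|^2)F
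\]
have bounded integrals. Both are at least $(1-|\xi|)e_\e\ge cz^2e_\e$, and on $\{|u|>1\}$ their mean is $e_\e$. Since $|\xi-n|\le Cz^2$ in $\cT$, this bounds the three integrals and the last norm in \eqref{b1}. Sobolev's inequality for $(|u|-1)^+$ gives the $L^6$-bound. Now \eqref{b2} and \eqref{b3} follow from \eqref{b1}, Proposition \ref{liu} and the identity
\[
S=\p_tu+(H\cdot\nabla)u+(\Delta z)Vn+O(|z||\nabla u|).\qedhere
\]
\end{proof}

\subsection{Balance of torques and forces}
Let $\Psi$ be Lipschitz with compact support in $\O$. Testing \eqref{GL} with $\Psi\wedge u$, as in \cite{Chen}, gives for a.e. $t$
\begin{equation}\label{torque}
\int_\O(u\wedge\p_tu)\cdot\Psi+(u\wedge\p_ju)\cdot\p_j\Psi+\mu q\,u\cdot\rot\Psi=\mu\int_\O q\,\Psi\cdot\rot u .
\end{equation}
By \eqref{b1} and \eqref{b3},
\begin{equation}\label{b4}
\|u\wedge\nabla u\|_{L^{3/2}}+\|qu\|_{L^{3/2}}\le C,\qquad \|u\wedge\p_tu\|_{L^{3/2}}\le CM_\e .
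\end{equation}
The next lemma quantifies a cancellation used in the proof of \cite[Theorem 3.1]{Liu}.

\begin{lemma}\label{lq}
For $Y\in C_c^1(\cT;\R^3)$ and $0<\ell\le1$,
\[
\Big|\int q\,G\cdot Y\Big|\le C\e\Big(\ell^{1/3}\|\nabla Y\|_{L^\infty}+(\ell^{-1}+\ell^{1/3}M_\e)\|Y\|_{L^\infty}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{b1} and \eqref{b2}, the integral over $\{|z|\ge\delta_0\ell/2\}$ of $|q||G||Y|$ is at most $C\e\ell^{-1}\|Y\|_{L^\infty}$. With $\Psi=\chi(z/\ell)\,n\wedge Y$, the identities \eqref{alg} give
\[
\chi(z/\ell)\,q\,G\cdot Y=\e\,q\,\Psi\cdot\rot u+O(\e|Y|\ex).
\]
By \eqref{torque} and \eqref{b4}, $|\int q\,\Psi\cdot\rot u|\le C\|\nabla\Psi\|_{L^3}+CM_\e\|\Psi\|_{L^3}$. The support of $\Psi$ has measure at most $C\ell$, and the claim follows.
\end{proof}

The stress tensor of a $W^{2,2}$-solution of \eqref{ell} satisfies
\begin{equation}\label{stress}
\TT_{ij}:=e_\e\delta_{ij}-\p_iu\cdot\p_ju-\mu q\,\p_iu_j,\qquad \p_j\TT_{ij}=-\tau\cdot\p_iu .
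\end{equation}

\begin{lemma}\label{lforce}
Let $\jj=\e^{-1}(V^{\mathsf T}G+\mu qG)$. For a.e. $t$ and every Lipschitz function $\varphi$ with compact support in $\cT$,
\begin{equation}\label{force}
\Big|\int\jj\cdot\nabla\varphi+\e^{-1}\varphi\,S\cdot G\Big|\le C\int(|\varphi|+|\nabla\varphi|)\,\ex+|\varphi||S||V| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{stress}, $\int\TT_{ij}\p_j(\varphi n_i)=\int\varphi\,\p_tu\cdot\p_nu$. From \eqref{alg} and $(\nabla^2z)n=0$ we obtain
\begin{gather*}
n_i\TT_{ij}=-\jj_j+O(\ex),\qquad \TT_{ij}\p_jn_i=\e^{-1}\Delta z\,\p_n\tp+O(\ex),\\
\p_tu\cdot\p_nu=\e^{-1}S\cdot G+S\cdot Vn+\e^{-1}\Delta z\,\p_n\tp .
\end{gather*}
The two terms containing $\Delta z$ cancel.
\end{proof}

\section{Proof of Theorem \ref{thm1}: The optimal rate}\label{s3}

We use the coordinates $x=y+zn(y)$, $y\in I_t$, in which $dx=J\,dz\,d\cH^{d-1}(y)$. Here $\p_zJ=J\Delta z$, and $J=1$ on $I_t$. Put
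\[
w=\tp-\1_{\O_t^+},\qquad h(y,t)=\int\chi(z)\,w(y+zn,t)\,dz .
\]

\emph{Step 1: $h$ almost solves the linearized mean curvature flow.} Let $\p_t^\circ$ be the time derivative along the normal motion of $I_t$, and let $\omega=|\nabla^2z|^2=-\p_z\Delta z$, evaluated on $I_t$. Since $\p_t^\circ n$ is tangential,
\[
\p_t^\circ h=\int\chi\,\big(\p_t\tp-\Delta z(y)\,\p_n\tp\big)\,dz+O\Big(\int|z||\nabla'\tp|\,dz\Big).
\]
The function $\chi\,(\Delta z-\Delta z(y))$ vanishes at $z=0$, so an integration by parts gives
\[
\int\chi\,(\Delta z-\Delta z(y))\,\p_n\tp\,dz=\omega h+O\Big(\int|z||w|\,dz\Big).
\]
All these integrals are over $|z|<\delta_0$. Since $|\nabla'\tp|\le|G||V|$, both error terms are $O(\e)$ in $L^1(I_t)$, by \eqref{b1} and \eqref{b2}.

For $a\in C^2(I_t)$ let $\varphi=\chi(z)a(y)/J$. We have shown the first of the two relations
\begin{align*}
\int\varphi\,(\p_t\tp-\Delta z\,\p_n\tp)\,dx&=\int_{I_t}(\p_t^\circ h-\omega h)\,a+O(\e\|a\|_{C^0}),\\
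\int\nabla'\tp\cdot\nabla'\varphi\,dx&=\int_{I_t}\nabla_{I_t}h\cdot\nabla_{I_t}a+O(\e\|a\|_{C^1}).
\end{align*}
The second holds because $\nabla'J=O(|z|)$ and the metrics of the parallel surfaces differ from that of $I_t$ by $O(|z|)$. By the definitions of $V$ and $S$,
\[
G\cdot V\nabla\varphi+\varphi\,S\cdot G=\nabla'\tp\cdot\nabla'\varphi+\varphi\,(\p_t\tp-\Delta z\,\p_n\tp)+(G\cdot Vn)\div(\varphi n).
\]
Thanks to the factor $1/J$, the function $\div(\varphi n)=a\chi'/J$ vanishes near $I_t$. So the integral of the last term is $O(\e\|a\|_{C^0})$. Multiply \eqref{force} by $\e$ and use Lemma \ref{lq} with $Y=\nabla\varphi$. This gives
\begin{multline}\label{lin}
\Big|\int_{I_t}(\p_t^\circ h-\omega h)\,a+\nabla_{I_t}h\cdot\nabla_{I_t}a\Big|\\
\le C\e\Big(\ell^{1/3}\|a\|_{C^2}+(\ell^{-1}+\ell^{1/3}M_\e)\|a\|_{C^1}+M_\e\|a\|_{C^0}\Big).
\end{multline}

\emph{Step 2: duality.} Fix $t_0\in(0,T]$ and a smooth $a_0$ on $I_{t_0}$ with $|a_0|\le1$. Solve the backward problem
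\[
\p_t^\circ a+\Delta_{I_t}a+(\omega-|H|^2)a=0\quad\text{for }t<t_0,\qquad a(t_0)=a_0 .
\]
The standard smoothing estimates give $\|a(t)\|_{C^j}\le Cs^{-j/2}$ for $j=0,1,2$, where $s=t_0-t$. The area element of $I_t$ has logarithmic derivative $-|H|^2$. Hence the integral in \eqref{lin} equals $\frac d{dt}\int_{I_t}ha$. Choosing $\ell=\min\{1,s^{1/3}\}$, we find
\[
\Big|\frac d{dt}\int_{I_t}ha\Big|\le C\e\big(s^{-8/9}+s^{-7/18}M_\e(t)\big).
\]
The bracket has bounded time integral, because $M_\e$ is bounded in $L^2(0,T)$. Taking the supremum over $a_0$ gives
\begin{equation}\label{hL1}
\|h(t_0)\|_{L^1}\le C\|h(0)\|_{L^1}+C\e\le C(R_\e(0)+\e).
\end{equation}

\emph{Step 3: there is little cancellation along normal lines.} Let $\bar\psi=\min\{\psi,1\}$. It differs from $\psi$ and from $\tp$ by at most $CF$. Since $\p_n\tp=G\cdot Vn+\e^{-1}|G|^2$, we have $\p_n\bar\psi\ge-\e|V|^2/4$. On a normal segment put
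\[
\alpha=\int_{z<0}\chi\bar\psi\,dz,\qquad \beta=\int_{z>0}\chi\,(1-\bar\psi)\,dz .
\]
We claim that $\min\{\alpha,\beta\}\le C\int(F+\e|V|^2)\,dz$. This is clear if $\e\int|V|^2dz\ge1$. Otherwise $\bar\psi$ decreases by at most $1/4$ along the segment. If $\bar\psi\le1/2$ at $z=0$, then $\bar\psi\le3/4$ for $z<0$, and there $\bar\psi\le CF$ by \eqref{F}. If $\bar\psi>1/2$ at $z=0$, then likewise $1-\bar\psi\le CF$ for $z>0$. This proves the claim.

Now $\alpha+\beta=|\alpha-\beta|+2\min\{\alpha,\beta\}$ and $|\alpha-\beta-h|\le C\int F\,dz$. We integrate over $I_t$ and use \eqref{b2} on $\{|z|\ge\delta_0/2\}$. The result is $R_\e(t)\le C\|h(t)\|_{L^1}+C\e$. Together with \eqref{hL1}, this is the upper bound in \eqref{rate}.

\emph{Step 4: the remaining assertions.} Split $\int|\bar\psi-\1_{\O_0^+}|$ at $|z|=\sqrt\e$. By \eqref{data}, this gives $R_\e(0)\le C\sqrt\e$. Hence, for small $\e$ and all $t$,
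\[
c\le\|\psi\|_{L^1}\le C\|\nabla\psi\|_{L^1}\le C\e^{-1/2}\Big(\int F\Big)^{1/2}.
\]
By \eqref{F}, $R_\e(t)\ge c\int F\ge c\e$.

Away from the interface, $\nabla u_{\e_k}$ and $\p_tu_{\e_k}$ converge weakly in $L^2$, and $\hat u_{\e_k}\to u_*$ in measure in the nematic region. So for $\p\in\{\p_t,\p_j\}$ the fields $\hat u_{\e_k}\wedge\p u_{\e_k}$ converge weakly to $u_*\wedge\p u_*$ on compact subsets of that region. Since $|u_*\wedge\p u_*|=|\p u_*|$, the regularity of $u_*$ follows from \eqref{b1} and \eqref{b3}. \qed

\section{Proof of Theorem \ref{thm3}: The small-energy estimate}\label{s4}

A planar solution is a solution in $\R^3$ that does not depend on $x_3$. So we take $d=3$ and prove the $W^{2,2}$-estimate on $B_{r/8}$. The oscillation bound then follows from Morrey's inequality. We use the interior estimate
\begin{equation}\label{H2}
\|\nabla^2u\|_{L^2(B_{\rho/2})}\le C\big(\|Lu\|_{L^2(B_\rho)}+\rho^{-1}\|\nabla u\|_{L^2(B_\rho)}\big).
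\end{equation}

\subsection{Smallness at all scales}

\begin{lemma}\label{all}
There is $\eta_1>0$ such that, if $\Theta(B)\le\eta_1$ for every ball $B\subset B_r$, then
\[
r\int_{B_{r/4}}\big(|\nabla^2u|^2+\e^{-4}F(u)\big)\le C\,\Theta(B_r).
\]
\end{lemma}

\begin{proof}
Let $r=1$. If $\e\ge1/4$, the claim follows from \eqref{H2} and \eqref{F}. Let $\e<1/4$ and $x\in B_{3/4}$. By \eqref{H2} with $\rho=\e$, the oscillation of $u$ on $B_{\e/2}(x)$ is at most $C\sqrt{\eta_1}$. The mean of $F(u)$ on this ball is at most $C\eta_1$. So $u(B_{3/4})$ lies in a small neighborhood of the wells, where $F\le C|DF|^2$ and $D^2F\ge-C|DF|\,\mathbb I_3$.

Take $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ on $B_{1/4}$, and test \eqref{ell} with $\p_j(\zeta^2\p_ju)$. Since $\e^{-2}|DF|\le C|\nabla^2u|+|\tau|$, Young's inequality yields
\begin{equation}\label{boch}
\int\zeta^2\big(|\nabla^2u|^2+\e^{-4}F\big)\le C\int\zeta^2|\nabla u|^4+C\Theta(B_1).
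\end{equation}

We estimate the quartic term by Hedberg's method \cite{Hed}. Let $\mathcal M$ be the maximal function of $|\nabla(\zeta\nabla u)|+\1_{B_1}|\nabla u|$. For $x\in B_{1/2}$ and any $\rho>0$, the mean of $\1_{B_1}|\nabla u|$ on $B_\rho(x)$ is at most $C\sqrt{\eta_1}/\rho$. Compare $(\zeta\nabla u)(x)$ with its mean on $B_\rho(x)$, and use $\zeta\le\zeta(x)+C\rho$ on this ball. We get, a.e.,
\[
\zeta|\nabla u|\le C\rho\,\mathcal M+C\zeta\sqrt{\eta_1}/\rho .
\]
Optimizing in $\rho$ gives $\zeta|\nabla u|^2\le C\sqrt{\eta_1}\,\mathcal M$. By the maximal theorem,
\[
\int\zeta^2|\nabla u|^4\le C\eta_1\Big(\int\zeta^2|\nabla^2u|^2+\Theta(B_1)\Big).
\]
For small $\eta_1$ this is absorbed in \eqref{boch}.
\end{proof}

Call a ball $B$ \emph{bad} if $\Theta(B)>\eta_1$. For a fixed $W^{2,2}$-solution we have $e_\e(u)\in L^3$, so the radii of its bad balls are bounded below. By Lemma \ref{all}, Theorem \ref{thm3} follows from the next statement.

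\begin{prop}\label{nobad}
There is $\eta_0>0$ such that $B_{r/2}$ contains no bad ball if $\Theta(B_r)\le\eta_0$.
\end{prop}

\subsection{Limits of normalized energies}
Let $U\subset\R^3$ be open and connected. Consider solutions $u_k\in W^{2,2}(U_k)$ of \eqref{ell} with data $\e_k,\tau_k$, where each compact subset of $U$ lies in $U_k$ for large $k$. Write $e_k$, $\TT_k$, $\Theta_k$ for the associated quantities. Suppose that $\delta_k\to0$ are positive numbers such that:
\begin{enumerate}
\item[(A1)] $\delta_k^{-1}(e_k+|\tau_k|^2)$ is bounded in $L^1_{loc}(U)$;
\item[(A2)] $\Theta_k(B_r(x))\ge\delta_k$ whenever $B_r(x)\subset U_k$ and $B_{r/2}(x)$ contains a bad ball.
\end{enumerate}
Along a subsequence, $m_k:=\delta_k^{-1}e_k\,dx\rightharpoonup m$ and $\delta_k^{-1}\TT_k\,dx\rightharpoonup\TT$ as Radon measures on $U$. We may also assume that each ball with rational center and radius contains a bad ball either for all large $k$ or for no large $k$.

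Let $Z$ be the set of points of $U$ all of whose neighborhoods contain a bad ball for large $k$. It is relatively closed, and every other point has a neighborhood without bad balls for large $k$. If $Z\neq\emptyset$, we call $(m,\TT,Z)$ a \emph{limit triple}.

\begin{lemma}\label{triple}
Every limit triple has the following properties.
\begin{enumerate}
\item[(a)] If $x\in Z$, then $m(\overline B_r(x))\ge r/2$ for small $r$. Hence $\cH^1(K)\le C_0\,m(K)$ for all compact $K\subset Z$, with an absolute constant $C_0$.
\item[(b)] $|\TT|\le Cm$, $\tr\TT\ge m$, and $\div\TT$ is a Radon measure.
\item[(c)] The restriction of $m$ to $U\setminus Z$ has a density in $L^3_{loc}(U)$.
\item[(d)] Suppose that $U=\R^3$, that $\delta_k^{-1/2}\tau_k\to0$ in $L^2_{loc}$, and that $m(B_R)=O(R)$ as $R\to\infty$. Then $\div\TT=0$ and $m(\R^3\setminus Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in Z$ and small $r$, (A1) and (A2) give $r^{-1}m(\overline B_r(x))+Cr\ge1$. Vitali's covering lemma then proves (a). Part (b) and the first assertion of (d) follow from \eqref{stress} and $\tr\TT_k=e_k+2\e_k^{-2}F(u_k)$.

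We claim that $\e_k\to0$. Otherwise, along a subsequence, \eqref{H2} and \eqref{F} bound $\nabla u_k$ and $\e_k^{-1}\sqrt{F(u_k)}$ by $C\delta_k^{1/2}$ in $W^{1,2}_{loc}$. Then $e_k\to0$ in $L^3_{loc}$, which forces $Z=\emptyset$.

Passing to a subsequence, $u_k$ converges in $W^{1,2}_{loc}$ to a constant $p\in\{0\}\cup\mathbb S^2$. For suitable constants $c_k$,
\[
v_k:=\delta_k^{-1/2}(u_k-c_k)\rightharpoonup v\ \text{ in }W^{1,2}_{loc}(U),\qquad \delta_k^{-1/2}\tau_k\rightharpoonup\tau_\infty\ \text{ in }L^2_{loc}(U).
\]
Lemma \ref{all} applies locally in $U\setminus Z$. There $v_k$ is bounded in $W^{2,2}$, $u_k\to p$ uniformly, and $\delta_k^{-1}\e_k^{-2}F(u_k)\to0$ in $L^1$. Therefore
\[
m=\big(\tfrac12|\nabla v|^2+\tfrac\mu2|\div v|^2\big)\,dx\quad\text{on }U\setminus Z .
\]

If $p=0$, then $\delta_k^{-1/2}u_k\to0$ in $L^2_{loc}(U\setminus Z)$. Thus $\nabla v=0$ a.e., and (c) and (d) follow.

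If $|p|=1$, then $\delta_k^{-1/2}(|u_k|^2-1)\to0$ in $L^2_{loc}(U\setminus Z)$. Differentiating gives $\nabla(v\cdot p)=0$ a.e., so we may assume $v\perp p$. Passing to the limit in $u_k\wedge(Lv_k-\delta_k^{-1/2}\tau_k)=0$, we obtain
\begin{equation}\label{linv}
\int\nabla v:\nabla\phi+\mu\div v\div\phi+\tau_\infty\cdot\phi=0
\end{equation}
for all $\phi\in C_c^\infty(U\setminus Z;p^\perp)$. Sets of finite $\cH^1$-measure in $\R^3$ have zero $2$-capacity \cite[Section 4.7]{EG}. So by (a), \eqref{linv} holds for all $\phi\in C_c^\infty(U;p^\perp)$. This is a strongly elliptic system with constant coefficients. Hence $v\in W^{2,2}_{loc}(U)$, which gives (c). In case (d), interior estimates give $\sup_{B_{R/2}}|\nabla v|^2\le CR^{-3}m(B_R)\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{nobad}}
Suppose that the proposition fails. After scaling, there are solutions on $B_1$ with $\Theta_k(B_1)\to0$ and with a bad ball in $B_{1/2}$.

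\emph{Step 1: a limit triple exists.} Let $\delta_k$ be the infimum of $\Theta_k(B_r(x))$ over the balls $B_r(x)\subset B_1$ for which $B_{r/2}(x)$ contains a bad ball. Then $\delta_k\to0$. If $B_\rho(y)\subset B_r(x)$, then $\Theta_k(B_r(x))\ge(\rho/r)\Theta_k(B_\rho(y))$. Since the radii of bad balls are bounded below, $\delta_k>0$.

Choose such a ball with $\Theta_k\le2\delta_k$ and rescale it to $B_1$. Then (A1) and (A2) hold with $U=U_k=B_1$. The bad ball in $B_{1/2}$ has radius at most $2\delta_k/\eta_1$. So $Z\ne\emptyset$ along a subsequence.

We can now define
\[
\lambda_*=\inf\frac{m(K)}{|\pi(K)|}.
\]
The infimum is over all limit triples, all maps $\pi(x)=x\cdot\nu$ with $|\nu|=1$, and all compact $K\subset Z$ such that $\pi(K)\subset\R$ has positive measure. By Lemma \ref{triple}(a), $\lambda_*\ge1/C_0$.

\emph{Step 2: $\lambda_*<\infty$.} Suppose not, and take any limit triple. Let $\phi\in C_c^\infty(U)$, fix $j$, and let $A$ be the projection of $Z\cap\operatorname{supp}\phi$ to the $x_j$-axis. It is a compact null set. Choose smooth $b_l:\R\to\R$ with $0\le b_l'\le1$, $b_l'\to\1_A$ pointwise and $b_l\to0$ uniformly. Test the $j$-th component of the measure $\div\TT$ with $\phi\,b_l(x_j)$. In the limit,
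\[
\int_{\{x_j\in A\}}\phi\,d\TT_{jj}=0\qquad\text{(no summation)}.
\]
By (b) and (c), the left-hand side equals $\int_Z\phi\,d\TT_{jj}$. Summing over $j$ gives $m(Z)=0$. Then (c) implies $m(B_r(x))=O(r^2)$, which contradicts (a).

\emph{Step 3: choice of a good plane.} Put $\lambda=\frac32\lambda_*$. Choose a limit triple, $\pi$ and $K$ with $m(K)<\lambda|\pi(K)|$. There are an open set $W$ with $K\subset W\Subset U$ and a number $\gamma>0$ such that, for large $k$,
\[
m_k(W)\le\lambda\big(|\pi(K)|-3\gamma\big).
\]
The function $\pi|_K$ has only countably many local maximum values. Choose a compact set $A\subset\pi(K)$ that avoids them, with $|A|\ge|\pi(K)|-\gamma$.

We use F.~Riesz's rising sun inequality. For $0\le\omega\in L^1(\R)$, it states that
\[
\Big|\Big\{s:\int_s^{s+t}\omega>\lambda t\text{ for some }t>0\Big\}\Big|\le\frac1\lambda\int_\R\omega .
\]
The constant $1$ is essential here. Apply the inequality to the density of $\pi_\#(m_k|_W)$. Apply also its mirror image at a level $\Lambda$ so large that $m_k(W)\le\Lambda\gamma$. The two exceptional sets do not cover $A$. So there are $s_k\in A$ such that, for all $t>0$,
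\begin{equation}\label{slab}
m_k(W\cap\{0\le\pi-s_k\le t\})\le\lambda t,\qquad m_k(W\cap\{-t\le\pi-s_k\le0\})\le\Lambda t .
\end{equation}
Pick $x_k\in K$ with $\pi(x_k)=s_k$. We may assume that $x_k\to x_\infty\in K$. Then $\pi(x_\infty)\in A$.

\emph{Step 4: blow-up at the nearest bad ball above the plane.} Let $B_\rho(y)\subset W$ be a bad ball with $\ell=\pi(y)-s_k>0$. By \eqref{slab},
\[
\eta_1\le\delta_k(\lambda+\Lambda)(\ell+\rho)/\rho+C\delta_k .
\]
Thus $\rho\le C\delta_k\ell$ for large $k$. It follows that
\[
\kappa_k=\inf\Big\{\frac{\pi(y)-s_k}{\dist(y,\p W)}:\ B_\rho(y)\subset W\text{ is bad},\ \pi(y)>s_k\Big\}
\]
is positive. Arbitrarily close to $x_\infty$ there are points of $K$ with $\pi>\pi(x_\infty)$, and each of them is a limit of bad balls. Hence $\kappa_k\to0$.

Choose a bad ball $B_{\rho_k}(y_k)$ whose quotient is at most $2\kappa_k$, and let $\ell_k=\pi(y_k)-s_k$. Then $\ell_k\to0$. Rescale $u_k|_W$ by $x\mapsto\nu+(x-y_k)/\ell_k$, keeping the same $\delta_k$. The plane $\{\pi=s_k\}$ becomes $\{\pi=0\}$, and the rescaled domains exhaust $\R^3$. The quantity $\int|\tau_k|^2$ is multiplied by $\ell_k$. Thus (A1) follows from \eqref{slab}, while (A2) is scale invariant. Since $\rho_k/\ell_k\to0$, we obtain a limit triple $(m',\TT',Z')$ on $\R^3$ with $\nu\in Z'$. Lemma \ref{triple}(d) applies to it, and
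\begin{equation}\label{upper}
\Phi(t):=m'(\{0<\pi<t\})\le\tfrac32\lambda_*t\qquad\text{for all }t>0.
\end{equation}

A point of $Z'$ with $0<\pi<1/2$ would be a limit of bad balls whose quotients are less than $\kappa_k$. So there is no such point, and $m'$ vanishes on this slab. Let $m^+$ and $\TT^+$ be the restrictions of $m'$ and $\TT'$ to $\{\pi>0\}$. It follows that $\div\TT^+=0$ in $\R^3$.

\emph{Step 5: for a.e. $s>1$, the plane $\{\pi=s\}$ contains at least two points of $Z'$.} Let $\Phi$ be differentiable at $s>1$. Suppose that $Z'\cap\{\pi=s\}\subset\{x_*\}$ for some $x_*$. Let $\beta_l:\R\to[0,1]$ be smooth, equal to $1$ below $s-l$ and to $0$ above $s$, with $|\beta_l'|\le2/l$. Let $\zeta_R$ be a cut-off between $B_R(x_*)$ and $B_{2R}(x_*)$. Test $\div\TT^+=0$ with $\zeta_R\,\beta_l(\pi)\,(x-x_*)$. By (b),
\[
\int\zeta_R\beta_l(\pi)\,dm^+\le C\,m^+\big(\{\pi<s\}\setminus B_R(x_*)\big)+\frac Cl\int_{B_{2R}(x_*)\cap\{s-l<\pi<s\}}|x-x_*|\,dm^+ .
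\]
The last domain of integration has $m^+$-measure $O(l)$. The measure $m^+$ is carried by the closed set $Z'$, and on the part of $Z'$ in this domain $|x-x_*|\to0$ uniformly as $l\to0$. So the last term tends to $0$. Letting $R\to\infty$ and using $\Phi(s)<\infty$, we get $\Phi(s)=0$. This contradicts (a) at the point $\nu$.

\emph{Step 6: conclusion.} By the definition of $\lambda_*$, every $\sigma$-compact set $E\subset Z'$ satisfies $m'(E)\ge\lambda_*|\pi(E)|$. Partition $Z'\cap\{1<\pi<t\}$ by the half-open dyadic cubes of side $2^{-j}$. Let $n_j(s)$ be the number of pieces that meet $\{\pi=s\}$. Then $\Phi(t)\ge\lambda_*\int_1^tn_j(s)\,ds$. By Step 5, $\liminf_jn_j\ge2$ a.e. in $(1,t)$. Fatou's lemma gives
\[
\Phi(t)\ge2\lambda_*(t-1).
\]
For $t>4$ this contradicts \eqref{upper}. Proposition \ref{nobad} and Theorem \ref{thm3} are proved. \qed

\section{Proof of Theorem \ref{thm2}(a): The Oseen--Frank flow in the bulk}\label{s5}

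Write $u_k=u_{\e_k}$, $q_k=\div u_k$ and $M_k=M_{\e_k}$. Call $\Psi\in C_c^\infty(\O\times[0,T];\R^3)$ \emph{admissible} in either of two cases:
\begin{itemize}
\item its support lies in $\bigcup_t\O_t^+\times\{t\}$;
\item $d=2$ and $\Psi\wedge n=0$ on every $I_t$.
\end{itemize}
In both cases $|\Psi\wedge n|\le C|z|$ in $\cT$. By \eqref{alg}, \eqref{b1} and \eqref{b2},
\begin{equation}\label{rotb}
\sup_{k,t}\|\Psi\cdot\rot u_k\|_{L^2(\O)}<\infty .
\end{equation}
So the following functions of $t$ are uniformly bounded:
\[
\cN_k(t)=\int_\O q_k\,\Psi\cdot\rot u_k,\qquad \cN(t)=\int_{\O_t^+}\div u_*\ \Psi\cdot\rot u_* .
\]

\begin{prop}\label{slice}
Let $\Psi$ be admissible. For a.e. $t$, we have $\cN_k(t)\to\cN(t)$ along every subsequence on which $M_k(t)$ is bounded.
\end{prop}

\begin{proof}
Fix $t$ such that every $u_k(\cdot,t)$ is a $W^{2,2}$-solution of \eqref{ell} with $\tau=\p_tu_k$, and such that $u_*(\cdot,t)\in W^{1,2}(\O_t^+)$ is tangent to $I_t$. We may pass to further subsequences. So assume that, as measures,
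\[
q_k\,\Psi\cdot\rot u_k\rightharpoonup\1_{\O_t^+}\div u_*\ \Psi\cdot\rot u_*+\sigma .
\]
We must show that $\sigma=0$.

\emph{Step 1: $\sigma$ vanishes on compact sets of zero capacity.} By \eqref{b4}, the sequences $u_k\wedge\p_tu_k$, $u_k\wedge\nabla u_k$ and $q_ku_k$ converge weakly in $L^{3/2}(\O)$. The last two limits are identified away from $I_t$ by \eqref{limit} and \eqref{b1}. They are $\1_{\O_t^+}u_*\wedge\nabla u_*$ and $\1_{\O_t^+}u_*\div u_*$, so they belong to $L^2$. Replace $\Psi$ by $\zeta\Psi$ in \eqref{torque} and pass to the limit. We find $f_0\in L^1$ and $f_1\in L^2$ such that
\[
\int\zeta\,d\sigma=\int\zeta f_0+\nabla\zeta\cdot f_1\qquad\text{for all Lipschitz }\zeta .
\]
If $K$ is compact with zero $2$-capacity, there are Lipschitz functions $0\le\zeta_j\le1$ with $\zeta_j\to\1_K$ pointwise and $\|\nabla\zeta_j\|_{L^2}\to0$. Thus $\sigma(K)=0$. The same holds for all compact subsets of $K$, so $|\sigma|(K)=0$.

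\emph{Step 2: $\sigma$ vanishes off $I_t$.} By \eqref{b1} and \eqref{b3}, $e_{\e_k}(u_k)+|\p_tu_k|^2$ is bounded in $L^1_{loc}(\O\setminus I_t)$. Let $e_{\e_k}(u_k)\,dx\rightharpoonup m$ there. Let $\Sigma$ be the set of points of $\O\setminus I_t$ that have no neighborhood on which $u_k$ is bounded in $W^{2,2}$. It is relatively closed. By Theorem \ref{thm3},
\[
m(\overline B_r(x))\ge\tfrac12\eta_0r^{d-2}\qquad\text{for $x\in\Sigma$ and all small }r.
\]
So $\Sigma$ has locally finite $\cH^{d-2}$-measure, and hence zero capacity. Outside $\Sigma\cup I_t$ the gradients converge strongly in $L^2_{loc}$, so $\sigma$ vanishes there. By Step 1, $\sigma$ is carried by $I_t$. This settles the first admissible case.

\emph{Step 3: the interface, for $d=2$.} Let $\mu q_k^2\,dx\rightharpoonup\nu_2$. By \eqref{rotb}, $|\sigma|(A)\le C\nu_2(A)^{1/2}$ for Borel sets $A$. Proposition \ref{atomic} below shows that $\nu_2|_{I_t}$ is carried by a countable set. By Step 1, $\sigma=0$.
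\end{proof}

For each $M$, Proposition \ref{slice} gives $(\cN_k-\cN)\1_{\{M_k\le M\}}\to0$ a.e. in $(0,T)$. The set $\{M_k>M\}$ has measure at most $CM^{-2}$. Since $\cN_k-\cN$ is uniformly bounded, $\cN_k\to\cN$ in $L^1(0,T)$.

Multiply \eqref{torque} by a smooth function of $t$ and integrate in time. The left-hand side passes to the limit by \eqref{b4} and \eqref{limit}. So, for each admissible $\Psi$, \eqref{OF} holds at a.e. $t$. A countable $C^1$-dense family of admissible fields makes the exceptional set independent of $\Psi$. Every test field in Theorem \ref{thm2} is a time slice of an admissible one.

Finally, Fatou's lemma gives $\liminf_kM_k(t)<\infty$ for a.e. $t$. For such $t$, Step 2 gives the partial regularity with $\Sigma_t=\Sigma\cap\O_t^+$. This proves part (a), and it reduces part (b) to Proposition \ref{atomic}. \qed

\section{Proof of Theorem \ref{thm2}(b): The natural boundary condition}\label{s6}

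Let $d=2$. Fix $t$ and a subsequence as in Proposition \ref{slice}. Constants may now depend on the bound for $M_k(t)$. We drop the index $k$, and we assume that
\[
|V|^2dx\rightharpoonup\nu_1,\qquad \mu q^2dx\rightharpoonup\nu_2\qquad\text{in }\cT .
\]
Put $\nu=\nu_1+\nu_2$.

\begin{prop}\label{atomic}
The restriction of $\nu_2$ to $I_t$ is carried by the atoms of $\nu$.
\end{prop}

We use the coordinates $(s,z)$, where $s$ is arclength on $I_t$. Suppose that $(0,0)$ is not an atom of $\nu$. Fix a small $\delta>0$, and let $\eta>0$ be small depending on $\delta$. Choose $r_0>0$ such that, for large $k$,
\[
r_0^2+\int_{\{|s|,|z|<2r_0\}}\ex\le\eta .
\]
Below, $k$ is large, and constants do not depend on $\delta$, $\eta$ or $r_0$. Let $\beta$ be smooth and nondecreasing, equal to $0$ below $1/3$ and to $1$ above $2/3$. Translate the profile $\theta$ so that $\int_\R(\beta(\theta(y))-\1_{y>0})\,dy=0$. The position of the layer is
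\[
\gamma(s)=r_0-\int_{-r_0}^{r_0}\beta(|u(s,z)|)\,dz,\qquad |s|\le r_0 .
\]
On $\{|s|<r_0,\ |z-\gamma(s)|<r_0/2\}$ define $N=\hat u$ for $z\ge\gamma$, and $N(s,z)=N(s,2\gamma-z)$ for $z<\gamma$. Put
\[
\vartheta=\theta\big((z-\gamma)/\e\big),\qquad w=u-\vartheta N,\qquad K=\sqrt{\ex}+|\nabla N|+\e^{-1}|w| .
\]

\begin{lemma}\label{layer}
We have $|N|=1$, $\gamma\to0$ uniformly, and $|\gamma'|+|w|\le C\eta^{1/4}\le\delta$. The oscillation of $N$ on normal segments of length $\e$ is at most $C\eta^{1/4}$. There is a constant $R_0$ such that, for $R_0\e\le r\le r_0/2$ and a.e. $s$,
\begin{equation}\label{fib}
\e^{-1}|\gamma'(s)|^2+\int_{|z-\gamma|<r}K^2\,dz\le C\int_{|z-\gamma|<r}\ex\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Rescale lengths by $\e$. By \eqref{b1}--\eqref{b3}, the rescaled fields $u$ and $Lu$ are bounded in $L^2$ on unit discs. So $u$ is bounded in $W^{2,2}$ on such discs, and in particular in $L^\infty$. The rescaled field $\e V$ is then bounded in $W^{1,2}$, and its $L^2$-norm is at most $\sqrt\eta$. By the trace inequality, $b:=\e|V|$ has $L^2(dy)$-norm at most $C\eta^{1/4}$ on each unit interval of each normal line, where $y=z/\e$.

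On such a line $\p_yu=G(u)+O(b)$. So $\rho=|u|$ satisfies $\rho'=\tilde g(\rho)+O(b)$. Suppose that $\rho(y_0)\in[\frac13,\frac23]$, and let $\theta_1=\theta(\cdot-y_1)$ be the translate with $\theta_1(y_0)=\rho(y_0)$. Then $(\rho-\theta_1)'=A(\rho-\theta_1)+O(b)$ with $A$ bounded. As long as $|\rho-\theta_1|$ stays below a small constant, $A\le-c$ for $y\ge y_0+C$ and $A\ge c$ for $y\le y_0-C$. By Gr\"onwall's inequality and continuity,
\begin{equation}\label{ode}
|\rho-\theta_1|(y)\le C\Big|\int_{y_0}^ye^{-c|y-y'|}b(y')\,dy'\Big|\le C\eta^{1/4}.
\end{equation}
Hence $\beta'(\rho)$ is supported in $\{|y-y_0|\le C\}$. Differentiating the formula for $\gamma$ gives
\[
|\gamma'|\le Cb_0,\qquad\text{where }b_0:=\int_{|y-y_0|\le C}b\,dy .
\]
If there is no such $y_0$, then $\gamma'=0$ and $\gamma=\pm r_0$. Thus $\gamma$ is uniformly Lipschitz. It tends to $0$ in $L^1$ by \eqref{limit}, and therefore uniformly. In particular $y_0$ exists on each line. By \eqref{ode} and the normalization of $\theta$, $|\gamma/\e-y_1|\le Cb_0$.

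It follows that $|\rho-\vartheta|\le C\eta^{1/4}$. By Young's inequality for convolutions, also $\int|\rho-\vartheta|^2dy\le C\int b^2dy$ on the intervals in \eqref{fib}. For $z\ge\gamma$ we thus have $\rho\ge c$, $|\nabla N|\le C|V|$ and $w=(\rho-\vartheta)N$. Reflection gives the bounds on $N$ for $z<\gamma$. There
\[
\p_yw=\Big(\int_0^1DG(\vartheta N+lw)\,dl\Big)w+O(b+|\p_yN|),
\]
and $|w|\le Cb_0$ at $z=\gamma$. The matrix is bounded. It is at least $c\,\mathbb I_3$ for $y\le\gamma/\e-C$, since $\rho$ and $\vartheta$ are small there. Integrating downwards gives the remaining bounds on $w$.
\end{proof}

By \eqref{alg} and $G(u)=g(\vartheta)N+O(|w|)$, we have
\begin{equation}\label{Nn}
\e^{-1}g(\vartheta)\,|N\cdot n|\le CK .
\end{equation}

\begin{lemma}\label{cacc}
Let $\zeta\ge0$ be Lipschitz with compact support in the domain of $N$. Let $p\in W^{1,2}$ satisfy $p\cdot n=0$ and $|N-p|\le C\delta$ on the support of $\zeta$. Then
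\[
\Big|\int\zeta\,(\ex+\jj\cdot\nabla\gamma)\Big|\le C\int\zeta K(\delta K+|\nabla p|)+C\int\big(|\nabla\zeta|\sqrt\ex+\zeta|S|\big)\big(|w|+|N-p|\big).
\]
\end{lemma}

\begin{proof}
Let $\cD\phi=\nabla\phi-\e^{-1}(DG(u)\phi)\otimes n$. Since $DG\,G=DF$, an integration by parts turns \eqref{GL} into
\begin{equation}\label{weak}
\int V:\cD(\zeta\phi)+\mu q\div(\zeta\phi)+\zeta S\cdot\phi=0 .
\end{equation}
Take $\phi=w+X\wedge u$ with $X=p\wedge N$. Then $|X|\le|N-p|$.

We have $\nabla(\vartheta N)=\e^{-1}G(\vartheta N)\otimes(n-\nabla\gamma)+\vartheta\nabla N$ and $G(u)-G(\vartheta N)=DG(u)w+O(|w|^2)$. Therefore
\[
\cD w=V+\e^{-1}G(u)\otimes\nabla\gamma-\vartheta\nabla N+O(\delta K).
\]
Also $DG(u)(X\wedge u)=X\wedge G(u)$ and $(p\wedge\p_jN)\wedge N=(p\cdot N)\p_jN$. Therefore
\[
\cD(X\wedge u)=X\wedge V+\nabla X\wedge u=\vartheta\nabla N+O(\delta K+|\nabla p|).
\]
Finally, $X\wedge N=(p\cdot N)N-p$ and $p\cdot n=0$, so
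\[
\e^{-1}n\cdot DG(u)\phi=\e^{-1}G(u)\cdot n+\e^{-1}g(\vartheta)(p\cdot N-1)N\cdot n+O(\delta K).
\]
The middle term is $O(\delta K)$ by \eqref{Nn}. Up to errors $O(\delta K+|\nabla p|)$, we have found that
\[
\cD\phi=V+\e^{-1}G\otimes\nabla\gamma,\qquad \div\phi=q+\e^{-1}G\cdot\nabla\gamma .
\]
Inserting these into \eqref{weak} proves the lemma.
\end{proof}

Let $Q_r(a)=\{|s-a|<r,\ |z-\gamma(s)|<r\}$, $\cE(r,a)=\int_{Q_r(a)}\ex$ and $r_1=r_0/10$.

\begin{lemma}\label{losc}
On $Q_{r_1}(0)$ we have $\osc N\le\delta$ and $|N\cdot n|\le2\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: small oscillation implies decay.} Suppose that $\osc N\le\delta$ on $Q_r(a)$, with $r\ge R_0\e$, and write $\cE=\cE(r,a)$. Let $\bar N$ be the mean of $N$ on this box, and let $p=\bar N-(\bar N\cdot n)n$. Use \eqref{Nn} on $\{|z-\gamma|<\e\}$ and integrate along normal lines. This gives $\|N\cdot n\|_{L^2(Q_r)}\le Cr\sqrt\cE$. By Poincar\'e's inequality and \eqref{fib},
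\[
\|w\|_{L^2(Q_r)}+\|N-p\|_{L^2(Q_r)}\le Cr\sqrt\cE .
\]
Since $|\nabla p|\le C$, we also get $|N\cdot n|\le|N-p|\le\delta+C\sqrt\eta\le2\delta$ on the box.

On the box we have $|\gamma-\gamma(a)|\le\min\{\delta r,C\sqrt{r\e\cE}\}$ and $|G|\le g(\vartheta)+C|w|$. Hence
\[
\|\e^{-1}(\gamma-\gamma(a))G\|_{L^2(Q_r)}\le Cr\sqrt\cE .
\]
Let $\zeta$ be a cut-off between $Q_{r/2}(a)$ and $Q_r(a)$. Apply Lemma \ref{cacc}, and estimate $\int\zeta\,\jj\cdot\nabla\gamma$ by \eqref{force} with $\varphi=\zeta(\gamma-\gamma(a))$. We obtain
\[
\cE(r/2,a)\le C\sqrt\cE\,\Big(\sqrt{\cE-\cE(r/2,a)}+r\Big)+C\delta\,\cE .
\]
For small $\delta$, Young's inequality and hole filling give $\cE(r/2,a)\le(1-c)\cE+Cr^2$. By iteration, there is $\alpha>0$ with
\begin{equation}\label{decay}
\cE(\rho,a)\le C\eta\,(\rho/r)^{2\alpha}\qquad\text{for }R_0\e\le\rho\le r .
\end{equation}

\emph{Step 2: decay implies small oscillation.} Let $R\ge2R_0$ be large, and let $R\e\le\rho\le r_1$ and $|a'|\le3r_1$. On the disc of radius $\rho/4$ centered at $(a',\gamma(a')+\rho)$ we have
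\[
e_\e\le C(K^2+\e^{-2}e^{-c\rho/\e}),\qquad |\p_tu|^2\le C(|S|^2+e_\e).
\]
By Theorem \ref{thm3}, the oscillation of $N$ on the concentric disc of radius $\rho/64$ is at most
\begin{equation}\label{whit}
C\big(\cE(2\rho,a')^{1/2}+\rho+e^{-c\rho/\e}\big).
\end{equation}

Suppose that either $r\le R\e$, or $\osc N\le\delta$ on every $Q_{r/2}(a')$ with $|a'-a|\le r$. Join two points in the upper half of $Q_r(a)$ by two normal segments and an arc of the curve $z-\gamma=\max\{r,R\e\}$. Below height $R\e$ use Lemma \ref{layer}. Above it use \eqref{whit} on a bounded number of discs per dyadic scale, and sum with \eqref{decay} and $\cE\le\eta$. Since $N$ is symmetric about the layer,
\[
\osc_{Q_r(a)}N\le C\big(R\eta^{1/4}+\eta^{1/2}+e^{-cR}\big).
\]
Choose $R$, and then $\eta$, so that this is at most $\delta$. Now argue by induction, starting from small radii, over the boxes with $r=2^{-j}r_1$ and $|a|\le2(r_1-r)$. The last of them is $Q_{r_1}(0)$.
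\end{proof}

\begin{proof}[Proof of Proposition \ref{atomic}]
Let $0\le a\in C_c^\infty(-r_1,r_1)$ and $\zeta=a(s)\chi(z/\ell)$. Write $\nu_i[a]=\int_{I_t}a\,d\nu_i$, and similarly for $\nu$. In all limits below, first $k\to\infty$ and then $\ell\to0$.

\emph{Step 1: the energy on the interface.} Let $U$ be the even reflection of $u_*$ across $I_t$, and let $p=U-(U\cdot n)n$. Then $N\to U$ in $L^2$. By Lemma \ref{losc}, $|N-p|\le C\delta$ on the support of $\zeta$. The anchoring condition gives
\[
\ell^{-1}\|U-p\|_{L^2(|z|<\ell)}\le C\|\nabla U\|_{L^2(|z|<\ell)}\to0 .
\]
By \eqref{fib}, $\limsup\int\zeta K^2\le C\nu[a]$. So Lemma \ref{cacc} yields
\begin{equation}\label{e1}
\nu[a]\le\limsup\Big|\int\zeta\,\jj\cdot\nabla\gamma\Big|+C\delta\,\nu[a].
\end{equation}

\emph{Step 2: the tilt of the layer.} By \eqref{fib}, a subsequence of $\Gamma_k=\e^{-1/2}(\gamma-\gamma(0))$ converges weakly in $W^{1,2}$, and uniformly, to some $\Gamma$. Since $\|w\|_{L^2}\le C\e$ and $\int_\R g(\theta)^2=1$, the measures $\e^{-1}|G|^2dx$ converge to arclength on $I_t$. For smooth $\kappa(s)$, the Cauchy--Schwarz inequality therefore gives
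\begin{equation}\label{e2}
\limsup\,\e^{-1/2}\int\zeta|\kappa||G||V|\le\nu_1[a]^{1/2}\Big(\int a\kappa^2ds\Big)^{1/2}.
\end{equation}
The function $\tp$ differs from $\int_0^\vartheta g$ by $O(g(\vartheta)|w|+|w|^2)$, which is $O(\e^{3/2})$ in $L^1$. Moreover $\p_s\int_0^\vartheta g=-\e^{-1}g(\vartheta)^2\gamma'$. Integrating the error by parts in $s$, we get
\[
\e^{-1/2}\iint\zeta\kappa\,\p_s\tp\,dz\,ds\to-\int a\kappa\,\Gamma'\,ds .
\]
Since $|\p_s\tp|\,dz\,ds\le|G||V|\,dx$ and $\kappa$ is arbitrary, \eqref{e2} implies
\begin{equation}\label{e3}
\int a\,|\Gamma'|^2ds\le\nu_1[a].
\end{equation}

\emph{Step 3: conclusion.} For smooth $\tilde\Gamma(s)$, use \eqref{force} with $\varphi=\sqrt\e\,\zeta(\Gamma_k-\tilde\Gamma)$. By \eqref{b1}--\eqref{b3}, the sequences $\sqrt\e\,\jj$ and $\e^{-1/2}S\cdot G$ are bounded in $L^1$, and they tend to zero in $L^1$ away from $I_t$. Hence
\[
\limsup\Big|\int\zeta\,\jj\cdot\nabla\gamma\Big|\le\limsup\sqrt\e\,\Big|\int\zeta\,\jj\cdot\nabla\tilde\Gamma\Big|+C_a\|\Gamma-\tilde\Gamma\|_{L^\infty}+C\delta\,\nu[a].
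\]
In the first term on the right, the part of $\jj$ containing $q$ contributes nothing, by Lemma \ref{lq}. The other part is bounded by \eqref{e2} with $\kappa=\tilde\Gamma'$. Let $\tilde\Gamma\to\Gamma$ in $W^{1,2}$. By \eqref{e1} and \eqref{e3},
\[
\nu_1[a]+\nu_2[a]\le\nu_1[a]+C\delta\,\nu[a].
\]
Thus every point of $I_t$ that is not an atom of $\nu$ has a neighborhood in $I_t$ on which $\nu_2\le C\delta\,\nu$. Since $\delta$ is arbitrary, $\nu_2$ vanishes on the set of these points. This proves the proposition and completes the proof of Theorem \ref{thm2}.
\end{proof}

\end{document}
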